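\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calW}{\mathcal{W}}

\title{Gale duality by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Bihan and Sottile that a system of
  Laurent polynomials and its Gale dual system of master functions define
  isomorphic schemes.
  The equations of each system are exactly what is needed to define a
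  homomorphism from the coordinate ring of the other, and these two
  homomorphisms are mutually inverse.
  The proof works over any commutative ring and needs no hypothesis on
  dimension. It also gives the versions of the theorem for real and for
  positive solutions.
\end{abstract}
\maketitle

%
\section*{Introduction}
%

A sparse polynomial system imposes linear equations
\[
   \Lambda_j(1,x^{w_1},\dotsc,x^{w_N})\ =\ 0\,,\qquad j=1,\dotsc,n\,,
\]
on monomials $x^{w_i}$, which already satisfy some multiplicative identities.
A system of master functions imposes multiplicative equations
\[
   p_1(y)^{b_{j,1}}\dotsb p_N(y)^{b_{j,N}}\ =\ 1\,,\qquad j=1,\dotsc,l\,,
\]
on degree 1 polynomials $p_i(y)$, which already satisfy some linear identities.
Roughly speaking, two such systems are Gale dual when the equations of each are
the identities of the other.

Bihan and Sottile~\cite{BS08} showed that Gale dual complete intersections are
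isomorphic as schemes.
They embed both in $\P^N$ and identify each with the intersection of a subtorus
and a linear space.
The last step of that argument is immediate, and the work lies in the standard
facts recalled beforehand: primitive exponents give a closed immersion of tori,
primitive weights cut out a connected subgroup of the right dimension, and an
essential arrangement embeds its complement as a linear section of a torus.
The accounts in~\cite[\S5.1.2]{So} and~\cite{BHNS} and the extension
in~\cite{RSS} take the same route.
The earlier version for positive solutions~\cite[Theorem~2.2]{BS07} was proved by
changing coordinates and eliminating variables in two separate cases, and
M\"uller and Regensburger~\cite{MR} treat sets of positive solutions using a
generalized inverse of an exponent matrix.

We show that none of these constructions is needed.
The master function equations say that the substitution $x^{w_i}\mapsto p_i$ is
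well defined, the polynomial equations say that the substitution
$p_i\mapsto x^{w_i}$ is well defined, and each substitution undoes the other.
This is the whole proof, and it is given in Section~1.
It involves no third scheme, no count of dimensions, and no choice of bases or
splittings.
In Section~2 we check that it covers both forms of the theorem in~\cite{BS08}.

Only the argument is offered as new.
The correspondence $x^{w_i}=p_i(y)$ is that of Bihan and Sottile (it is written
this way in~\cite[Theorem~2.2]{Bi26}), and the two conditions that we take as the
definition of Gale duality are pointed out after Definition~1.4 of~\cite{BS08}.
Passing from homomorphisms of a lattice to homomorphisms of a Laurent polynomial
ring is a standard device, familiar from the theory of binomial
ideals~\cite[\S2]{ES}.

The isomorphism of schemes has been used to study multiplicities of sparse
systems~\cite{BDF} and degeneracy of vertical systems~\cite{CK}, while fewnomial
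bounds~\cite{BS07,BaBiSo,Bi26} rely on its variants for real and for positive
solutions.
In Section~3 we obtain these variants from the same proof by enlarging the ring
of exponents.

%
\section{The algebra of Gale duality}
%

Fix nonnegative integers $l,m,n$, put $N:=l+m+n$, and let $K$ be a commutative
ring, for instance $\C$.
We write down the coordinate rings of the two kinds of systems and then compare
them.
Our only tool is the following fact about modules over a ring, and in particular
about abelian groups.
\begin{itemize}
 \item[$(*)$] {\it Let $a_1,\dotsc,a_r$ generate a module $G$.
  If elements $u_1,\dotsc,u_r$ of a module $H$ satisfy a generating set of the
  linear relations among the $a_i$, then $a_i\mapsto u_i$ extends to a
  homomorphism $G\to H$.}
\end{itemize}
Indeed, $\sum c_ia_i\mapsto\sum c_iu_i$ is well defined, because two expressions
for one element of $G$ differ by a relation.

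\subsection{Sparse polynomial systems}

Let $x=(x_1,\dotsc,x_{m+n})$ be variables and let
$\calW=\{0,w_1,\dotsc,w_N\}\subset\Z^{m+n}$.
Linear forms $\Lambda_1,\dotsc,\Lambda_n$ in $z_0,\dotsc,z_N$ with coefficients in
$K$ give a system of Laurent polynomials with {\it support} $\calW$,
\begin{equation}\label{Eq:PS}
   f_j(x)\ :=\ \Lambda_j(1,x^{w_1},\dotsc,x^{w_N})\ =\ 0\,,\qquad j=1,\dotsc,n\,.
\end{equation}
The subscheme of the torus that it defines has coordinate ring
\[
   R\ :=\ K[x_1^{\pm1},\dotsc,x_{m+n}^{\pm1}]\,/\,(f_1,\dotsc,f_n)\,.
\]

\subsection{Master functions}

Let $y=(y_1,\dotsc,y_{l+m})$ be variables and let $P\subset K[y]$ be the module of
polynomials of degree at most 1, with basis $1,y_1,\dotsc,y_{l+m}$.
Let $p_1,\dotsc,p_N\in P$, and write $M_\calA$ for the complement of the
arrangement $\calA$ given by $p_1\dotsb p_N=0$.
The {\it master function} of weight $\beta=(b_1,\dotsc,b_N)\in\Z^N$ is
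$p^\beta:=p_1^{b_1}\dotsb p_N^{b_N}$.
Weights $\calB=\{\beta_1,\dotsc,\beta_l\}$ give the system
\begin{equation}\label{Eq:MS}
   p(y)^{\beta_j}\ =\ 1\,,\qquad j=1,\dotsc,l\,.
\end{equation}
The subscheme of $M_\calA$ that it defines has coordinate ring
\[
   S\ :=\ K[y,\,p_1^{-1},\dotsc,p_N^{-1}]\,/\,(p^{\beta_1}-1,\dotsc,p^{\beta_l}-1)\,.
\]
Over a field, either of these affine schemes is called a
{\it complete intersection} if it has pure dimension $m$.

\subsection{Gale duality}

\begin{definition}\label{D:GD}
 The systems~\eqref{Eq:PS} and~\eqref{Eq:MS} are \emph{Gale dual} if
 \begin{enumerate}
  \item $w_1,\dotsc,w_N$ generate $\Z^{m+n}$, and $\beta_1,\dotsc,\beta_l$
        generate the integer linear relations among them;
  \item $1,p_1,\dotsc,p_N$ generate $P$, and $\Lambda_1,\dotsc,\Lambda_n$
        generate the $K$-linear relations among them.
 \end{enumerate}
\end{definition}

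\begin{theorem}\label{T:GD}
 For Gale dual systems there is an isomorphism of $K$-algebras $R\simeq S$
 taking $x^{w_i}$ to $p_i$ for every $i$.
 Thus the two systems define isomorphic schemes.
\end{theorem}

\begin{proof}
 In $S$, the $p_i$ are units satisfying $p^{\beta_j}=1$.
 By (1) and $(*)$, the assignment $w_i\mapsto p_i$ extends to a group
 homomorphism $\Z^{m+n}\to S^\times$, and hence to an algebra homomorphism
 $K[x^{\pm1}]\to S$ with $x^{w_i}\mapsto p_i$.
 This takes $f_j$ to $\Lambda_j(1,p_1,\dotsc,p_N)$, which is $0$ by (2).
 So it induces a map $R\to S$.

 In $R$, the elements $1,x^{w_1},\dotsc,x^{w_N}$ satisfy $\Lambda_j=0$.
 By (2) and $(*)$, the assignment $1\mapsto 1$, $p_i\mapsto x^{w_i}$ extends to a
 linear map $P\to R$, and hence to an algebra homomorphism $K[y]\to R$.
 This takes each $p_i$ to a unit and $p^\beta$ to $x^{\sum b_iw_i}$, which is $1$
 for $\beta\in\calB$ by (1).
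 So it induces a map $S\to R$.

 The two maps exchange $x^{w_i}$ and $p_i$.
 As the $x^{\pm w_i}$ generate the algebra $R$ by (1) and the $p_i^{\pm1}$
 generate the algebra $S$ by (2), the maps are mutually inverse.
\end{proof}

\begin{remark}\label{R:formulas}
 Both maps can be read off in coordinates.
 If the $k$th standard basis vector of $\Z^{m+n}$ is $\sum_i v_iw_i$, then $x_k$
 corresponds to the master function $p^v$.
 If $y_k=c_0+\sum_ic_ip_i$, then $y_k$ corresponds to the polynomial
 $c_0+\sum_ic_ix^{w_i}$.
\end{remark}

%
\section{Two forms of Gale duality}
%

In this section $K=\C$.
Bihan and Sottile describe Gale dual systems in two ways, one geometric and one
algorithmic.
We verify that each description gives the conditions of Definition~\ref{D:GD}.

For the first, let $\T\subset(\C^\times)^N$ be the subgroup
$z^{\beta_1}=\dotsb=z^{\beta_l}=1$, let $L\subset\P^N$ be the linear space
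$\Lambda_1=\dotsb=\Lambda_n=0$, and let $L_0$ be the part of $L$ where $z_0\neq0$.
Set
\[
   \varphi_\calW(x)\ :=\ (x^{w_1},\dotsc,x^{w_N})
   \qquad\mbox{and}\qquad
   \psi_p(y)\ :=\ [1,p_1(y),\dotsc,p_N(y)]\,.
\]
Definition~1.4 of~\cite{BS08} asks that these be isomorphisms onto $\T$ and $L_0$,
and that $\T$ meet $L$ properly.
It is enough that they be bijections on complex points.

\begin{corollary}[{\cite[Theorem 1.5]{BS08}}]\label{C:geometric}
 If $\varphi_\calW$ maps $(\C^\times)^{m+n}$ bijectively onto $\T$ and $\psi_p$
 maps $\C^{l+m}$ bijectively onto $L_0$, then~\eqref{Eq:PS} and~\eqref{Eq:MS}
 define isomorphic schemes.
\end{corollary}

\begin{proof}
 Points of $(\C^\times)^r$ are the characters of $\Z^r$, and characters separate
 the elements of a finitely generated abelian group, as it is a sum of cyclic
 groups.
 The kernel of $\varphi_\calW$ consists of the characters of $\Z^{m+n}/\Z\calW$,
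 so $\Z\calW=\Z^{m+n}$.
 Its image $\T$ consists of the characters of $\Z^N/\Z\calB$.
 So $\beta\in\Z\calB$ exactly when $\varphi_\calW(x)^\beta=1$ for all $x$, that
 is, when $\sum b_iw_i=0$.
 This is (1).

 As $\psi_p$ is injective, the linear parts of the $p_i$ span all linear forms in
 $y$, so $1,p_1,\dotsc,p_N$ span $P$.
 Their relations are the linear forms vanishing on $L_0$.
 Since $L_0$ is nonempty, it spans $L$, so these are the linear combinations of
 the $\Lambda_j$.
 This is (2), and Theorem~\ref{T:GD} applies.
\end{proof}

For the second description, let $\calW$ be {\it primitive}, meaning that
$\Z\calW=\Z^{m+n}$, and let $\calB$ be a basis for the integer relations among
$w_1,\dotsc,w_N$.
Suppose that row operations, which do not change $R$, have brought~\eqref{Eq:PS}
to the diagonal form
\begin{equation}\label{Eq:diagonal}
   x^{w_j}\ =\ p_j(x^{w_{n+1}},\dotsc,x^{w_N})\,,\qquad j=1,\dotsc,n\,,
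\end{equation}
with $p_1,\dotsc,p_n\in P$.
Put $p_{n+k}:=y_k$ for $k=1,\dotsc,l+m$.

\begin{corollary}[{\cite[Theorem 2.1]{BS08}}]\label{C:diagonal}
 The systems~\eqref{Eq:diagonal} and~\eqref{Eq:MS} define isomorphic schemes.
 In particular, if one is a complete intersection, then so is the other.
\end{corollary}

\begin{proof}
 Condition (1) is assumed.
 Condition (2) holds because $1,p_{n+1},\dotsc,p_N$ is a basis of $P$ and the
 linear forms of~\eqref{Eq:diagonal} express $p_1,\dotsc,p_n$ in this basis.
\end{proof}

\begin{example}
 Consider the system of~\cite[Example 2.2]{BS08},
\[
   x_1^3x_2^2\ =\ x_1^4x_2^{-1}-x_1^4x_2-\tfrac12\,,\qquad
   x_1x_2^2\ =\ x_1^4x_2^{-1}+x_1^4x_2-1\,.
\]
 Its exponents $w_1,\dotsc,w_4$ are $(3,2)$, $(1,2)$, $(4,-1)$, $(4,1)$, and their
 relations have the basis $(-1,3,2,-2)$, $(3,-1,1,-3)$.
 Writing $y=(s,t)$, we have $p=(s-t-\frac12,\ s+t-1,\ s,\ t)$, and the dual system
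 is
\[
   \frac{s^2(s+t-1)^3}{t^2(s-t-\frac12)}\ =\
   \frac{s(s-t-\frac12)^3}{t^3(s+t-1)}\ =\ 1\,.
\]
 In one direction the isomorphism is $(s,t)=(x_1^4x_2^{-1},\,x_1^4x_2)$.
 Since $(1,0)=w_2+w_3-w_4$ and $(0,1)=-2w_1+2w_2+w_4$, Remark~\ref{R:formulas}
 gives its inverse,
\[
   x_1\ =\ \frac{s(s+t-1)}{t}\,,\qquad
   x_2\ =\ \frac{t(s+t-1)^2}{(s-t-\frac12)^2}\,.
\]
\end{example}

%
\section{Some consequences of the proof}
%

We first deduce that the two classes of complete intersections agree, with no
assumption of primitivity.
The arrangement $\calA$ is {\it essential} when $1,p_1,\dotsc,p_N$ span $P$.

\begin{corollary}
 Over $\C$, a nonempty scheme is isomorphic to a complete
 intersection~\eqref{Eq:PS} if and only if it is isomorphic to a complete
 intersection~\eqref{Eq:MS} for an essential arrangement.
 The $p_i$ may be taken nonconstant and pairwise nonproportional.
\end{corollary}

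\begin{proof}
 Given~\eqref{Eq:PS}, make $\calW$ primitive by adjoining monomials with
 coefficient zero.
 No nontrivial linear combination of the $f_j$ is constant, for otherwise the
 scheme would be empty or would be defined by $n-1$ equations and have dimension
 greater than $m$.
 After reordering $\calW$, the system therefore has a diagonal
 form~\eqref{Eq:diagonal}, and Corollary~\ref{C:diagonal} applies.
 Now pick a solution $y^*$ of~\eqref{Eq:MS} and replace each $p_i$ by
 $p_i/p_i(y^*)$.
 This does not change the functions $p^{\beta_j}$.
 Constant factors become 1 and may be dropped, while proportional factors become
 equal and may be merged.

 Given~\eqref{Eq:MS}, let $\Lambda_1,\dotsc,\Lambda_n$ be a basis for the
 relations among $1,p_1,\dotsc,p_N$.
 Apply Theorem~\ref{T:GD} with no weights and with the standard basis of $\Z^N$ as
 exponents.
 It identifies $M_\calA$ with the subscheme of $(\C^\times)^N$ where all
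 $\Lambda_j(1,x)$ vanish, and $p_i$ with $x_i$.
 Our scheme, of pure dimension $m$, is then cut out of $(\C^\times)^N$ by the
 $n+l=N-m$ polynomials $\Lambda_j(1,x)$ and $x^{\beta_k}-1$.
\end{proof}

Over the real numbers one may extract odd roots of nonzero functions and take
arbitrary powers of positive ones.
This accounts for the two variants mentioned in~\cite[\S3]{BS08}, the second of
which comes from~\cite{BS07}.
Analytic spaces below need not be reduced, so multiplicities are preserved.

\begin{corollary}
 Let $K=\R$ and assume condition $(2)$ of Definition~$\ref{D:GD}$.
 \begin{enumerate}
  \item[(a)] Suppose that $\Z\calW$ has odd index in $\Z^{m+n}$ and that
   $\Z\calB$ is a subgroup of odd index in the group of relations among the $w_i$.
   Then~\eqref{Eq:PS} and~\eqref{Eq:MS} define isomorphic real analytic subspaces
   of $(\R^\times)^{m+n}$ and of $M_\calA(\R)$.
  \item[(b)] Allow real exponents and weights.
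   Suppose that the $w_i$ span $\R^{m+n}$ and that the $\beta_j$ span their real
   linear relations.
   Then~\eqref{Eq:PS} and~\eqref{Eq:MS} define isomorphic real analytic subspaces
   of the positive orthant and of the chamber where all $p_i$ are positive.
 \end{enumerate}
\end{corollary}

\begin{proof}
 Call the two spaces $X$ and $Y$.
 In case (a), let $E$ be the ring of rational numbers with odd denominator.
 The nowhere vanishing functions on a real analytic space form an $E$-module under
 multiplication, since $t\mapsto t^q$ is an analytic automorphism of the group
 $\R^\times$ for odd $q$.
 In case (b), let $E=\R$.
 The positive functions form an $E$-module, with $u^c=\exp(c\log u)$.
 In both cases the hypothesis gives condition (1) with $E$ in place of $\Z$.

 Applying $(*)$ over $E$ to $w_i\mapsto p_i$, and taking the images of the standard
 basis of $E^{m+n}$, we get functions $\xi=(\xi_1,\dotsc,\xi_{m+n})$ on $Y$,
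 nowhere vanishing in (a) and positive in (b), with $\xi^{w_i}=p_i$.
 They satisfy $f_j(\xi)=0$ and so define a morphism $Y\to X$.
 Applying $(*)$ over $\R$ to $1\mapsto1$, $p_i\mapsto x^{w_i}$, we get functions
 $\eta=(\eta_1,\dotsc,\eta_{l+m})$ on $X$ with $p_i(\eta)=x^{w_i}$.
 They satisfy $p(\eta)^{\beta_j}=1$ and so define a morphism $X\to Y$.
 One composite fixes every $x^{w_i}$ and the other fixes every $p_i$.
 Each $x_k$ is a monomial in the $x^{w_i}$ with exponents in $E$, and each $y_k$ is
 a linear combination of $1$ and the $p_i$, so both composites are the identity.
\end{proof}

\end{document}
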